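\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\we}{\mathtt{we}}
\newcommand{\para}[1]{\medskip\noindent\emph{#1}}

\title{Maximum Colored Path and Linkage via a Parity Lemma for Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Fomin, Golovach, Korhonen, Simonov, and Stamoulis: in a colored $n$-vertex undirected graph, a shortest system of $p$ vertex-disjoint paths from $S$ to $T$ that contains at least $k$ colors can be found in randomized time $2^{k+p}n^{\Oh(1)}$. The proof also covers their weighted version.

It rests on a lemma that mentions neither colors nor labels. If a multiset of edges can be traversed by walks from the sources to the sinks in an odd number of ways, then its edges of odd multiplicity form vertex-disjoint paths. The lemma has a half-page inductive proof. It replaces the recursive 18-case involution of the original argument, and it makes the determinant and the matroid sieves of the later proof by Eiben, Koana, and Wahlstr\"om unnecessary.
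\end{abstract}

\section{Introduction}

Color-coding~\cite{AYZ} and algebraic sieving~\cite{Bjorklund,BHKK,Koutis,Williams} are the standard tools for finding a path on $k$ vertices in a graph. Both keep a walk from repeating a vertex at a cost exponential in the length of the walk. Now consider \textsc{Maximum Colored Path}, where the vertices are colored and we want a path that contains at least $k$ colors. Even the shortest such path may pass through the whole graph. An algorithm parameterized by $k$ must therefore exclude repetitions at almost all vertices for free.

Fomin, Golovach, Korhonen, Simonov, and Stamoulis~\cite{FGKSS} showed that this is possible in undirected graphs, and for several paths at once. Let $G$ be a graph and $S,T\subseteq V(G)$. An \emph{$(S,T)$-linkage of order $p$} consists of $p$ pairwise vertex-disjoint paths from $S$ to $T$, and its \emph{total length} is the number of its vertices. The sets $S$ and $T$ may intersect, and a path may be a single vertex. Given an arbitrary map $c\colon V(G)\to[n]$, the linkage is \emph{$k$-colored} if $c$ takes at least $k$ values on it.

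\begin{theorem}[{\cite[Theorem~1]{FGKSS}}]\label{thm:main}
Given an $n$-vertex undirected graph $G$, a coloring $c\colon V(G)\to[n]$, sets $S,T\subseteq V(G)$, and positive integers $p$ and $k$, one can find a $k$-colored $(S,T)$-linkage of order $p$ with minimum total length, or report that there is none, in randomized time $2^{k+p}n^{\Oh(1)}$.
\end{theorem}

The purpose of this paper is to give a simple proof of this theorem. We prove it in its more general weighted form. For a function $\we\colon V(G)\to\mathbb{Z}_{\ge1}$, a linkage is \emph{$(k,w)$-colored} if some $k$ of its vertices have pairwise different colors and total weight exactly $w$.

\begin{theorem}[{\cite[Theorem~4]{FGKSS}}]\label{thm:weighted}
Given in addition weights $\we\colon V(G)\to\mathbb{Z}_{\ge1}$ and a positive integer $w$, one can find a $(k,w)$-colored $(S,T)$-linkage of order $p$ with minimum total length, or report that there is none, in randomized time $2^{k+p}n^{\Oh(1)}w$.
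\end{theorem}

Theorem~\ref{thm:main} is the case of unit weights and $w=k$. In both theorems the answer is correct with probability at least $2/3$, and a returned linkage is always valid, so repetition reduces the error. The only outside result that we use is the DeMillo--Lipton--Schwartz--Zippel lemma.

\subsection{Earlier proofs and related work}

\noindent\emph{Proofs by walks.}
Bj\"orklund, Husfeldt, and Taslaman~\cite{BHT} find a shortest cycle through $k$ given vertices by summing over walks in characteristic two, where walks cancel by reversal of closed subwalks. The proof in~\cite{FGKSS} extends this method to systems of walks with labeled vertices. Its core is a recursively defined involution with 18 cases, whose properties are checked case by case. Bentert, Drange, Fomin, Golovach, and Korhonen~\cite{BDFGK} extend the argument of~\cite{BHT} in another direction, to a single path whose edge labels have a prescribed sum in $\mathbb{Z}_2^d$.

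\para{Later simplifications.}
The simplest earlier proof of Theorem~\ref{thm:main} that we know is due to Eiben, Koana, and Wahlstr\"om~\cite{EKW}. They construct a determinant whose terms are linkages padded with doubled edges. They encode the colors by a linear matroid, transfer it to the edge variables, and apply their \emph{odd sieve}, which in turn builds on a sieve for matroid bases. This gives the better running time $2^kn^{\Oh(1)}$ and works for linear matroids in characteristic two. Bj\"orklund and Husfeldt~\cite{BH} give a new algorithm with a short analysis for the colorful cycle problem, which corresponds to the case of one path.

\para{Long paths and cycles.}
Faster algorithms are known when all colors are different. An $(s,t)$-path of length at least $k$ can be found in time $1.66^kn^{\Oh(1)}$~\cite{EKW}. Assuming a recently announced bound for tensor contraction, a cycle of length at least $k$ can be found in time $2^{o(k)}n^{\Oh(1)}$~\cite{ELSX}. These bounds do not cover arbitrary colorings.

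\para{Organization of the paper.}
Section~\ref{sec:overview} explains the idea and what is borrowed. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:weighted}. Section~\ref{sec:ext}, which is not needed for the theorems, recovers the running time of~\cite{EKW}. Section~\ref{sec:concl} discusses the limits of the argument.

\section{Techniques and outline}\label{sec:overview}

We sum over systems of walks with no restriction on how they meet themselves or each other, and we group them by their multiset of edges. For example, the walks $svabvt$ and $svbavt$ have the same multiset and cancel modulo two. The walk $svavt$ has no partner, but its edges of odd multiplicity form the path $svt$. The parity lemma (Lemma~\ref{lem:parity}) says that these are the only two outcomes: either a group has even size, or its edges of odd multiplicity form a linkage. To apply it, we let $k$ marked edges certify the $k$ colors. Edges that certify different colors are used once each, so they belong to that linkage.

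\para{Why the case analysis disappears.}
An involution on all unwanted walks has to decide where to act, and it must make the same decision on the image. When the closed subwalk that it wants to reverse is a palindrome, it has to look further along the walk, and this leads to the recursion in~\cite{FGKSS}. Three observations remove these difficulties.
\begin{enumerate}
\item The edge multiset determines how often each vertex is visited. So one repeated vertex $v$, chosen arbitrarily, serves the whole group, and we never look at another vertex.
\item Palindromes at $v$ need not be canceled. Cutting out a fixed palindrome is a bijection onto the \emph{entire} group of a smaller multiset, to which induction applies.
\item A palindrome has a middle vertex but no middle edge. With the colors on edges, there is no need to forbid labeled digons or to move labels between visits to a vertex.
\end{enumerate}
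In comparison with~\cite{EKW}, we need no determinant, matroid representation, inclusion--exclusion, or interpolation. We also need no sieve for odd multiplicities, as distinctness of the colors already forces multiplicity one. The algorithm is a single dynamic program with three kinds of transitions.

\para{What is borrowed.}
Reversing a closed subwalk, with palindromes as the exception, comes from~\cite{BHT}. Exchanging suffixes is the classical argument of Lindstr\"om, Gessel, and Viennot~\cite{GV,Lindstrom}, used in characteristic two in~\cite{FGKSS,LP}. Cancellation by bijective labels is due to Bj\"orklund~\cite{Bjorklund}, and labels on edges are combined with reversal in~\cite{AVWX,BHKK}. The term ``walkage'', the added terminals, the color--label variables, and the outline of the dynamic program follow~\cite{FGKSS}. The idea of reading a linkage from the edges of odd multiplicity is that of~\cite{EKW}, where it is applied to a determinant. For $p=1$, the statement of Lemma~\ref{lem:parity}(b) can also be deduced from the correctness lemma of~\cite{BDFGK} by giving each edge its own coordinate. Our contribution is the parity lemma for arbitrary systems of walks, its proof by the first two observations above, and the resulting short derivation of Theorem~\ref{thm:weighted}.

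\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. Multigraphs are undirected and may have parallel edges, but have no loops. A \emph{walk} with $r\ge0$ \emph{steps} is a sequence $v_0e_1v_1\cdots e_rv_r$ in which the edge $e_i$ joins $v_{i-1}$ and $v_i$. Each index $i$ with $v_i=v$ is a \emph{visit} to $v$. A walk is a \emph{palindrome} if it equals its reverse. Elements of a multiset are always counted with multiplicity.

\begin{lemma}[DeMillo--Lipton--Schwartz--Zippel~\cite{Schwartz,Zippel}]\label{lem:sz}
A non-zero polynomial of total degree $d$ over $\mathrm{GF}(q)$ vanishes at a uniformly random point with probability at most $d/q$.
\end{lemma}

\section{Randomized algorithm for colored linkages}\label{sec:proof}

This section proves Theorem~\ref{thm:weighted}. We assume that $k,p\le n$, since otherwise there is no solution.

\subsection{Marked edges and walkages}

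\noindent\emph{The multigraph $H$.}
Add to $G$ new vertices $s_1,\dots,s_p,t_1,\dots,t_p$, called \emph{terminals}. Join each $s_i$ to all of $S$ and each $t_i$ to all of $T$. The edges present so far are \emph{unmarked}. For each unmarked edge $e$ and each of its ends $v\in V(G)$, add a parallel \emph{marked} edge $e^v$ with color $c(e^v)=c(v)$ and weight $\we(e^v)=\we(v)$. Call the resulting multigraph $H$.

\para{Walkages.}
A \emph{walkage} is a tuple $(W_1,\dots,W_p)$ of walks in $H$ such that $W_i$ starts at $s_i$ and the last vertices are $t_1,\dots,t_p$ in some order. Its \emph{edge multiset} contains each edge as many times as the walks traverse it. For a multiset $M$ of edges, let
\[
N(M)=\text{the number of walkages with edge multiset }M.
\]
A walkage is a \emph{linkage} if its walks together visit no vertex more than once. A linkage is \emph{good} if it has exactly $k$ marked edges, and these have pairwise different colors and total weight $w$.

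\begin{lemma}\label{lem:reduction}
The graph $G$ has a $(k,w)$-colored $(S,T)$-linkage of order $p$ and total length $\ell$ if and only if $H$ has a good linkage with $\ell+p$ edges. The former is obtained from the latter by deleting the terminals.
\end{lemma}
\begin{proof}
Take such a linkage in $G$, and let $X$ be a set of $k$ vertices witnessing that it is $(k,w)$-colored. Extend its $i$th path by $s_i$ and $t_i$, and for each $v\in X$ replace the edge $e$ entering $v$ by $e^v$. This gives a good linkage with $\ell+p$ edges.

Conversely, the paths of a good linkage have no terminals inside, and no two terminals are adjacent. So deleting the terminals leaves $p$ disjoint paths from $S$ to $T$ with $\ell$ vertices in total. The vertices $v$ of the marked edges $e^v$ lie on these paths, and have $k$ different colors and total weight $w$.
\end{proof}

It remains to find a good linkage with the fewest edges.

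\subsection{Algorithm}

\noindent\emph{The polynomial.}
Let $h=|V(H)|+|E(H)|$, and let $q$ be the least power of two with $q\ge6h^2$. We work over $\mathrm{GF}(q)$, with a variable $x_e$ for each edge $e$ of $H$ and a variable $y_{a,i}$ for each color $a$ and each \emph{label} $i\in[k]$. Let $\mathcal{M}_m$ be the family of multisets of $m$ edges that contain exactly $k$ marked edges, of total weight $w$. For $M\in\mathcal{M}_m$ with marked edges $e_1,\dots,e_k$, listed with repetitions, put
\[
\pi(M)=\sum_{\sigma}\prod_{j=1}^k y_{c(e_j),\sigma(j)},
\]
where $\sigma$ ranges over the permutations of $[k]$. Define
\begin{equation}\label{eq:F}
F_m=\sum_{M\in\mathcal{M}_m}N(M)\,\pi(M)\prod_{e\in M}x_e .
\end{equation}
Thus $F_m$ has one term for each choice of a walkage with edge multiset in $\mathcal{M}_m$ and a bijective labeling of its marked steps by $[k]$. These definitions, and all lemmas below, apply equally to the spanning subgraphs of $H$.

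\para{Finding a good linkage.}
To \emph{test} a polynomial, evaluate it at a fresh random point; the test is positive if the value is non-zero. Find the least $m\le|V(H)|$ for which $F_m$ tests positive. Then go through the edges once, and delete an edge whenever $F_m$ still tests positive in the current multigraph without it. If the remaining edges form a good linkage, return it. If they do not, or if no $m$ was found, report that there is no solution.

The algorithm makes at most $h$ tests, so the next lemma gives the claimed running time.

\begin{lemma}\label{lem:eval}
For $m\le|V(H)|$, the value of $F_m$ at a given point can be computed in time $2^{k+p}n^{\Oh(1)}w$.
\end{lemma}
\begin{proof}
We trace the walks one after another. A \emph{state} $(u,L,J,b)$ records the current vertex $u$, the set $L\subseteq[k]$ of labels used, the set $J\subseteq[p]$ of indices of the terminals $t_j$ where earlier walks ended, and the weight $b\in\{0,\dots,w\}$ collected. We allow $u$ to be an isolated dummy vertex $s_{p+1}$. The transitions from $(u,L,J,b)$ are the following.
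\begin{itemize}
\item For each unmarked edge $e$ joining $u$ to a vertex $v$, go to $(v,L,J,b)$ with factor $x_e$.
\item For each marked edge $e$ joining $u$ to a vertex $v$ with $b+\we(e)\le w$, and each $i\in[k]\setminus L$, go to $(v,L\cup\{i\},J,b+\we(e))$ with factor $x_ey_{c(e),i}$.
\item If $u=t_j$ and $j\notin J$, end the current walk and go to $(s_{|J|+2},L,J\cup\{j\},b)$ with factor $1$.
\end{itemize}
The sequences of $m+p$ transitions from $(s_1,\emptyset,\emptyset,0)$ to $(s_{p+1},[k],[p],w)$ correspond bijectively to the labeled walkages summed in $F_m$, and the product of the factors is the corresponding term. So $F_m$ is one entry of the $(m+p)$th power of the transition matrix. It is computed by $m+p$ matrix--vector products, each of which processes $2^{k+p}n^{\Oh(1)}w$ transitions.
\end{proof}

\subsection{Correctness}

Everything we need to know about walks is in the following lemma, proved in Section~\ref{sec:parity}.

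\begin{lemma}[Parity lemma]\label{lem:parity}
Let $M$ be a multiset of edges.
\begin{enumerate}
\item[(a)] If $M$ is the edge set of a linkage, then $N(M)=1$.
\item[(b)] If $N(M)$ is odd, then the edges of odd multiplicity in $M$ form the edge set of a linkage.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:correct}
If there is a good linkage with $m$ edges, then $F_m\ne0$. If $F_m\ne0$, then there is a good linkage with at most $m$ edges.
\end{lemma}
\begin{proof}
We have $\pi(M)\ne0$ if and only if $c(e_1),\dots,c(e_k)$ are pairwise different. Indeed, if they are, then the $k!$ terms of $\pi(M)$ are different monomials. If $c(e_i)=c(e_j)$ with $i\ne j$, then exchanging $\sigma(i)$ and $\sigma(j)$ pairs up equal terms, which cancel in characteristic two.

Different multisets give different monomials in the variables $x_e$. By~\eqref{eq:F}, therefore, $F_m\ne0$ if and only if some $M\in\mathcal{M}_m$ has $N(M)$ odd and has marked edges of $k$ different colors. The edge set of a good linkage with $m$ edges is such an $M$ by Lemma~\ref{lem:parity}(a). Conversely, in any such $M$ the $k$ marked edges have multiplicity one. They all lie on the linkage given by Lemma~\ref{lem:parity}(b), which is thus good and has at most $m$ edges.
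\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Each tested polynomial has degree at most $m+k\le2h$. By Lemma~\ref{lem:sz}, with probability at least $1-h\cdot2h/q\ge2/3$ every test tells correctly whether its polynomial is non-zero. Suppose that this happens. By Lemma~\ref{lem:correct}, the algorithm finds a value $m$ exactly when a good linkage exists, and then $m$ is the minimum number of edges of one. By the same lemma and the minimality of $m$, a spanning subgraph has $F_m\ne0$ exactly when it contains a good linkage with $m$ edges. So the final subgraph contains such a linkage. It has no other edge, because that edge would have been deleted in its turn. Lemmas~\ref{lem:reduction} and~\ref{lem:eval} complete the proof.
\end{proof}

\subsection{Proof of the parity lemma}\label{sec:parity}

Let $d_M(v)$ be the number of edges of $M$ incident with $v$. Each visit of a walkage to $v$ uses two edge ends at $v$, except that one visit to each terminal uses only one. Hence
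\begin{equation}\label{eq:visits}
\text{every walkage with edge multiset $M$ visits $v$ exactly $\lceil d_M(v)/2\rceil$ times.}
\end{equation}

\para{Part (a).}
Let $M$ be the edge set of a linkage $(P_1,\dots,P_p)$. By~\eqref{eq:visits}, every walkage with edge multiset $M$ is a linkage. Its $i$th path starts at $s_i$, so it stays inside $P_i$ and ends at the only other terminal there. Thus it equals $P_i$.

\para{Part (b).}
We use induction on $|M|$. Consider the walkages with edge multiset $M$; their number is odd. If one of them is a linkage, we are done. Otherwise, by~\eqref{eq:visits}, there is a vertex $v$ that all of them visit at least twice. Fix any such $v$.

First take the walkages in which $v$ lies on at least two walks. Among the walks containing $v$, choose the two with the smallest indices, and exchange their suffixes starting at their first visits to $v$. This preserves $M$, the indices of the walks containing $v$, and the prefixes up to the first visits, so it is an involution. It has no fixed point, because the two walks trade their distinct last vertices. Hence the number of these walkages is even.

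This leaves an odd number of walkages in which $v$ lies on just one walk. In each of them, let $C$ be the closed subwalk from the first to the last visit to $v$. Reversing $C$ is an involution on these walkages, and its fixed points are those where $C$ is a palindrome. The number of fixed points is therefore odd, so one particular palindrome $C=v_0e_1v_1\cdots e_rv_r$, with $r\ge1$, occurs in this role in an odd number of walkages.

Cutting $C$ out of such a walkage gives a walkage that has edge multiset $M'=M-\{e_1,\dots,e_r\}$ and visits $v$ once. By~\eqref{eq:visits}, \emph{every} walkage with edge multiset $M'$ visits $v$ exactly once, and inserting $C$ at that visit is the inverse operation. So $N(M')$ is odd.

Finally, $v_i=v_{r-i}$ and $e_i=e_{r+1-i}$ for all $i$. The number $r$ is even, as otherwise the middle edge would be a loop. Thus $C$ traverses each edge an even number of times, and $M$ and $M'$ have the same edges of odd multiplicity. The induction hypothesis for $M'$ finishes the proof.\qed

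\section{Removing the factor \texorpdfstring{$2^p$}{2\^{}p}}\label{sec:ext}

The sharper bound that Eiben, Koana, and Wahlstr\"om~\cite{EKW} obtained for Theorem~\ref{thm:main} needs no further argument about walks. It suffices to evaluate the same polynomial by the standard inclusion--exclusion over labels~\cite{Bjorklund,BHKK}, in place of Lemma~\ref{lem:eval}.

\begin{proposition}
Suppose that all weights are $1$ and $w=k$. For $m\le|V(H)|$, the value of $F_m$ at a given point can be computed in time $2^kn^{\Oh(1)}$ and polynomial space.
\end{proposition}
\begin{proof}
Let $z$ and $\tau$ be new variables. For $I\subseteq[k]$, let $A_I$ be the weighted adjacency matrix of $H$ to which an unmarked edge $e$ contributes $x_e$ and a marked edge $e$ contributes $\tau x_e\sum_{i\in I}y_{c(e),i}$. Let $B_I$ be the submatrix of $\sum_{r=0}^m z^rA_I^r$ with rows $s_1,\dots,s_p$ and columns $t_1,\dots,t_p$. The coefficient of $z^m\tau^k$ in the permanent of $B_I$ sums over the walkages with $m$ steps, exactly $k$ of them marked, and over all labelings of the marked steps by elements of $I$.

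Add these coefficients over all $I$. A labeling with image $L$ is counted $2^{k-|L|}$ times, so only the bijective labelings remain, and the sum is $F_m$. In characteristic two the permanent equals the determinant. It has degree at most $pm<q$ in each of $z$ and $\tau$, so each of the $2^k$ coefficients is found by interpolation in polynomial time.
\end{proof}

\section{Conclusion}\label{sec:concl}

The proof of the parity lemma uses two freedoms, once each: a closed subwalk can be reversed, and two walks can trade their last vertices. The first is absent in directed graphs, where the problem is NP-hard already for $p=1$ and $k=2$~\cite{FGKSS}. The second is absent in the colored version of \textsc{Disjoint Paths} proposed in~\cite{FGKSS}, where $s_i$ must be joined to $t_i$. There the lemma fails for two paths that cross in one vertex. Can a different way of counting walks take its place for two prescribed pairs?

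Our algorithm still relies on polynomial identity testing, so it does not address the question in~\cite{FGKSS} about a deterministic algorithm for \textsc{Maximum Colored Path}. It would be interesting to know whether the explicit form~\eqref{eq:F} of the polynomial helps with that question.

\end{document}
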